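# Effective classes are orthogonal to Lagrangian tori: a proof by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welschinger proved, using symplectic field theory, that in a closed symplectic four-manifold every effective class has zero intersection number with every Lagrangian torus. We prove this by integrating one pointwise inequality, obtained by conjugating an almost complex structure by a diagonal matrix. No analysis of holomorphic curves is needed. The same inequality allows us to move holomorphic curves of any genus off the torus.

## 1. Introduction

Let $(X,\omega)$ be a closed symplectic four-manifold. An almost complex structure $J$ is *tame* if $\omega(v,Jv)>0$ for all $v\neq0$. A *$J$-holomorphic cycle* is a finite sum $C=\sum m_ju_j$, where the $m_j$ are positive integers and the $u_j:\Sigma_j\to X$ are $J$-holomorphic maps from closed Riemann surfaces. A class $d\in H_2(X;\mathbb Z)$ is *effective* if it is represented by a $J$-holomorphic cycle for every tame $J$. Lagrangian tori are embedded, and we write $\omega(d)=\langle[\omega],d\rangle$.

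**Theorem 1 (Welschinger [W]).** *We have $d\cdot[L]=0$ for every effective class $d$ and every Lagrangian torus $L\subset X$. Equivalently, the subgroups of $H_2(X;\mathbb Z)$ generated by effective classes and by Lagrangian tori are orthogonal.*

### Previous results

Welschinger stretches the neck along the unit cotangent bundle of a flat metric on $L$. He applies the compactness theorem of symplectic field theory [BEHWZ] to obtain a broken curve. He then closes up its pieces, using a computation of the homology classes of closed Reeb orbits. This is the only earlier proof of the full theorem that I know. As he notes, the special case of Seiberg–Witten basic classes also follows from the gauge-theoretic adjunction inequality.

The published version of [W] shows in addition that the class of a symplectic $(-1)$-sphere contains such a sphere disjoint from $L$. Ho and Li [HL, §3.1] use this to prove that Luttinger surgery preserves minimality.

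### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no neck stretching, limits of curves or Reeb orbits. The only property of holomorphic maps that it uses is their definition. It rests on three textbook facts.

1. Every symplectic manifold has a tame, and even a compatible, almost complex structure [MS, §4.1].

2. A Lagrangian torus $L\subset X$ has a neighbourhood $U\cong T^2\times D$, where $D\subset\mathbb R^2$ is an open disc centred at $0$, with coordinates $(q,p)$ in which
$$L=\{p=0\},\qquad \omega=dp_1\wedge dq_1+dp_2\wedge dq_2 .$$
This is Weinstein's neighbourhood theorem [MS, Chapter 3], which is also the starting point of the neck-stretching proof.

3. If $f\in C_c^\infty(D)$ has integral $1$, then the Thom form
$$\eta=f(p)\,dp_1\wedge dp_2,$$
extended by zero to $X$, is closed and Poincaré dual to $\pm[L]$ [BT, §6].

Section 3 is not needed for Theorem 1. It extends the argument to a disjointness theorem for curves of any genus, and to higher dimensions.

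### Related ideas

Buhovsky, Entov and Polterovich [BEP, §1.6] use forms $dF\wedge dG$ together with persistent holomorphic curves to bound Poisson brackets. They do so by deforming the symplectic form. Rescaling the base of a Lagrangian torus fibration against its fibres is the familiar tropical, or large complex structure, limit; see for example [Mi]. No result from these works is used below.

## 2. Proof of Theorem 1

Take $U$, $f$ and $\eta$ as above, and fix any tame $J$. The unit tangent bundle of $X$ is compact, so there is a constant $K$ such that
$$|\eta(w,Jw)|\le K\,\omega(w,Jw)\qquad\text{for all }w\in TX. \tag{1}$$

Choose $\chi\in C_c^\infty(D)$ equal to $1$ on the support of $f$. For $t\ge0$, let $A_t$ be the automorphism of the vector bundle $TX$ that is the identity outside $U$ and is given on $U$ by
$$A_t\,\partial_{p_i}=e^{t\chi(p)}\,\partial_{p_i},\qquad A_t\,\partial_{q_i}=e^{-t\chi(p)}\,\partial_{q_i}\qquad(i=1,2).$$
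Each term of $\omega$ contains one $dp$ and one $dq$, whereas $\eta$ contains two $dp$'s. Hence, on all of $X$,
$$\omega(A_t\,\cdot\,,A_t\,\cdot)=\omega,\qquad \eta(A_t\,\cdot\,,A_t\,\cdot)=e^{2t}\eta. \tag{2}$$

Consider the almost complex structure $J_t=A_t^{-1}JA_t$. If $w=A_tv$, then $Jw=A_tJ_tv$, so (2) gives
$$\omega(v,J_tv)=\omega(w,Jw),\qquad \eta(v,J_tv)=e^{-2t}\eta(w,Jw).$$
The first identity shows that $J_t$ is tame. The two identities and (1) give
$$|\eta(v,J_tv)|\le Ke^{-2t}\,\omega(v,J_tv)\qquad\text{for all }v\in TX. \tag{3}$$

Since $d$ is effective, it is represented by a $J_t$-holomorphic cycle $\sum m_ju_j$. In a local holomorphic coordinate $x+iy$ on $\Sigma_j$ we have $\partial_yu_j=J_t\,\partial_xu_j$. Apply (3) to $v=\partial_xu_j$ and integrate:
$$\big|d\cdot[L]\big|=\Big|\sum_j m_j\int_{\Sigma_j}u_j^*\eta\Big|\le Ke^{-2t}\sum_j m_j\int_{\Sigma_j}u_j^*\omega=Ke^{-2t}\,\omega(d). \tag{4}$$
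Neither $K$ nor $\omega(d)$ depends on $t$. Letting $t\to\infty$ gives $d\cdot[L]=0$. The statement about subgroups follows by bilinearity. $\qquad\blacksquare$

## 3. Complements

### 3.1. One almost complex structure suffices

Fix $E>0$ and choose $t$ with $Ke^{-2t}E<1$. The left side of (4) is an integer. So *every* $J_t$-holomorphic cycle of symplectic area at most $E$ has zero intersection number with $L$.

If $J$ is compatible with $\omega$, then so is $J_t$, because $A_t$ preserves $\omega$. Theorem 1 therefore also holds for classes that are only assumed to be represented for every compatible structure.

### 3.2. Geometric disjointness

Inequality (3) says that the projection of a $J_t$-holomorphic curve to $D$ has small area near the origin. The curve must therefore miss a torus parallel to $L$. This leads to a stronger statement.

**Theorem 2.** *Let $L\subset X$ be a Lagrangian torus and let $E>0$. There is a $C^0$-open set $\mathcal U$ of tame almost complex structures, containing a compatible one, with the following property. If $I\in\mathcal U$ and $C$ is an $I$-holomorphic cycle of symplectic area at most $E$, then there is a smooth isotopy $(\psi_s)_{s\in[0,1]}$ of $X$, starting at the identity, such that every $(\psi_s)_*I$ is tame and $\psi_1(C)\cap L=\emptyset$.*

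*In particular, if $C$ is an embedded surface, it is isotopic through embedded symplectic surfaces to one disjoint from $L$.*

**Proof.** Fix a compatible $J$, and choose $\beta\in C_c^\infty(D)$ equal to $1$ near $0$. For small $c\in\mathbb R^2$, the formula
$$\phi_c(q,p)=(q,\;p-\beta(p)c)$$
defines a diffeomorphism of $X$, equal to the identity outside $U$. It carries the torus $L_c=\{p=c\}$ onto $L$. Put
$$\omega_c=\phi_c^*\omega=\omega-d\beta\wedge(c_1\,dq_1+c_2\,dq_2).$$
Choose $r>0$ so small that, whenever $|c|\le r$, these statements hold and $\omega_c$ tames $J$.

Now carry out the construction of Section 2 with $f\geq0$ supported in $\{|p|<r\}$. On $U$, each term of $\omega_c$ contains one $dp$ and one $dq$. So $A_t$ preserves $\omega_c$, and therefore $\omega_c$ tames $J_t$ for all $t\geq 0$ and all $|c|\le r$.

Let $\mathcal U$ be the set of almost complex structures $I$ such that
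$$\omega_c(v,Iv)>0\qquad\text{and}\qquad 2E\,|\eta(v,Iv)|<\omega(v,Iv)$$
for all $v\ne0$ and all $|c|\le r$. Its elements are tame. It is $C^0$-open, because the unit tangent bundle and the disc $\{|c|\le r\}$ are compact. By (3), it contains the compatible structure $J_t$ for large $t$.

Let $I\in\mathcal U$, and let $C=\sum m_ju_j$ be an $I$-holomorphic cycle of area at most $E$. Put $N(c)=\sum_j m_j\,\#u_j^{-1}(L_c)$. The change of variables formula with multiplicities, applied to the maps $p\circ u_j:u_j^{-1}(U)\to D$, gives
$$\int_D f(c)\,N(c)\,dc=\sum_j m_j\int_{\Sigma_j}|u_j^*\eta|\le\frac{\omega([C])}{2E}\le\frac12 .$$
Since $f\ge0$ and $\int f=1$, there is a point $c$ with $|c|<r$ and $N(c)=0$. Thus $C$ misses $L_c$, and $\phi_c(C)$ misses $L$.

Set $\psi_s=\phi_{sc}$. The form $\psi_s^*\omega=\omega_{sc}$ tames $I$, so $\omega$ tames $(\psi_s)_*I$. If $C$ is embedded, then $\psi_s(C)$ is an embedded holomorphic curve for this tame structure, and hence is symplectic. $\qquad\blacksquare$

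**Corollary 3.** *Suppose that $d$ is represented by an embedded $I$-holomorphic surface of genus $g$ for a dense set of tame structures $I$, or for a dense set of compatible ones. Then, for every Lagrangian torus $L$, the class $d$ is represented by an embedded symplectic surface of genus $g$ disjoint from $L$.*

**Proof.** Apply Theorem 2 with $E=\omega(d)$. The dense set meets $\mathcal U$. $\qquad\blacksquare$

McDuff [McD, Lemma 3.1] proved that the class of an embedded symplectic $(-1)$-sphere is represented by an embedded $I$-holomorphic sphere for a dense set of tame $I$. So Corollary 3 recovers Welschinger's disjointness result for these classes, again without symplectic field theory.

### 3.3. Higher dimensions

Effective classes are defined in the same way in every dimension, and Theorem 1 has the following counterpart.

**Proposition 4.** *Let $(X,\omega)$ be a closed symplectic manifold and $Y\subset X$ a closed oriented submanifold of codimension two. Suppose that $Y=Y\times\{0\}$ has a tubular neighbourhood $U\cong Y\times D$ on which the coordinates $p_1,p_2$ of $D$ Poisson commute. Then $d\cdot[Y]=0$ for every effective class $d$.*

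**Proof.** Fix a compatible $J$, and take $f$, $\eta$ and $\chi$ as before. The Hamiltonian vector fields of $p_1$ and $p_2$ span an isotropic subbundle $V\subset TU$ of rank two. The subbundle $JV$ is also isotropic, and $V\oplus JV$ is symplectic. Let $W$ be its symplectic complement.

Let $A_t$ act by $e^{-t\chi}$ on $V$, by $e^{t\chi}$ on $JV$, and by the identity on $W$ and outside $U$. Then $A_t$ preserves $\omega$. The forms $dp_i$ vanish on $V\oplus W$, so $dp_i\circ A_t=e^{t\chi}dp_i$. Thus (2) holds, and the rest of Section 2 applies with $Y$ in place of $L$. $\qquad\blacksquare$
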